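\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Lipschitz Elliptic-Parabolic Free Boundaries]{Lipschitz Elliptic-Parabolic Free Boundaries with Discontinuous Data in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t u^+=\Delta u$ of partially saturated flow, with data that are only bounded. In one space dimension, Kriventsov and Soria-Carro proved that solutions are Lipschitz in space and non-degenerate, and that the free boundary is $C^{1/2}$ in time. We prove these estimates locally in every dimension, together with $C^{1,\alpha}$ regularity in space, for free boundaries that are Lipschitz graphs at each time. The Lipschitz constant may be arbitrarily large, and no continuity in time is assumed. The result fails for H\"older graphs. We also show that, in a slab, the Lipschitz property appears instantly from monotone initial data, however rough.
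\end{abstract}

\maketitle

\section{Introduction}

A basic model for filtration in a porous medium that is only partly filled with fluid is
\begin{equation}\label{eq:main}
\partial_t u^+-\Delta u=0,\qquad u^\pm:=\max\{\pm u,0\},
\end{equation}
in $n\geq1$ space dimensions. In the unsaturated region $\{u>0\}$, the potential $u$ is caloric. In the saturated region it is harmonic at each time, so it responds at once to any jump in the data. We are interested in the free boundary along which the two regions meet.

\subsection{Brief history}
The theory of weak solutions is due to van Duyn and Peletier \cite{vDP} in one dimension, and to Alt and Luckhaus \cite{AL} and Otto \cite{O} in general. For viscosity solutions, see Kim and Po\v{z}\'ar \cite{KP}. In several dimensions, DiBenedetto and Gariepy \cite{DG} showed that $u^+$ is continuous whenever $u$ is a bounded local weak solution. Hulshof and Wolanski \cite{HW} obtained Lipschitz interfaces for a class of monotone flows by a global argument.

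The work closest to ours is that of Kriventsov and Soria-Carro \cite{KS}. They take $n=1$, bounded boundary data of opposite signs that stay away from zero, and a single initial interface. Their main theorem \cite[Theorem 1.1]{KS} states that $u_x$ is bounded, that it is bounded below near the free boundary, and that both $u^+$ and the free boundary are $C^{1/2}$ in time. They ask what happens in higher dimensions; see in particular \cite[Remark 4.5]{KS}.

For elliptic two-phase problems, the principle that Lipschitz free boundaries are $C^{1,\alpha}$ goes back to Caffarelli \cite{C}. Athanasopoulos, Caffarelli, and Salsa \cite{ACS} extended it to the Stefan problem, for non-degenerate free boundaries that are Lipschitz in space and time. For the variant of \eqref{eq:main} with two parabolic phases, flat free boundaries are smooth \cite{KS2}.

\subsection{Challenges}
If $n=1$, the negative phase is affine, and the flux through the interface can be read off from the data. If $n\geq2$, this flux behaves like the harmonic measure of a moving Lipschitz domain, so it may vanish or blow up at corners. Moreover, the two phases need not a priori have comparable sizes at small scales. Where $u^+$ is much smaller than $u^-$, the motion resembles a Hele-Shaw flow, for which sharp corners can persist \cite{KLV}. Finally, $u$ may be discontinuous in time, so methods that control $u_t$ by $\nabla u$ are not available.

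\subsection{Main assumptions and results}
Write $x=(x',x_n)$ and $u_n=\partial_{x_n}u$, and let $B'_\rho$ denote a ball in $\R^{n-1}$. For $0<\rho\leq 1$, set
$$
\Omega_\rho:=B_\rho'\times(-\rho,\rho)\times(-\rho,0),\qquad D_\rho:=B'_\rho\times(-\rho,0).
$$
A weak solution in $\Omega_1$ is a distributional solution with $u,\nabla u\in L^2(\Omega_1)$. Given $0<\lambda\leq\Lambda$ and $\ell\geq1$, we assume:
\begin{enumerate}
\item[$(H_1)$] $|u|\leq\Lambda$ in $\Omega_1$;
\item[$(H_2)$] $u\leq-\lambda$ on $\{x_n=-1\}$ and $u\geq\lambda$ on $\{x_n=1\}$, in the sense of traces;
\item[$(H_3)$] for each $t$, there is an $\ell$-Lipschitz function $\gamma(\cdot,t):B_1'\to[-1,1]$ such that $\{u^+(\cdot,t)>0\}=\{x_n>\gamma(x',t)\}$.
\end{enumerate}
Here $u^+$ is the continuous representative given by \cite{DG}. No initial or lateral data are prescribed, and nothing is assumed about the dependence of $\gamma$ on $t$. Constants that depend only on $n,\lambda,\Lambda,\ell$, and $\rho$ are called universal.

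\begin{thm}\label{thm:main}
Let $n\geq1$ and $0<\rho<1$. Let $u$ be a weak solution to \eqref{eq:main} in $\Omega_1$ for which $(H_1)$--$(H_3)$ hold. Then, with positive universal constants $K,L,M,N,\delta,\alpha$:
\begin{enumerate}[$(i)$]
\item (Regularity of $u$). In $\Omega_\rho$, we have $|\nabla u|\leq L$ a.e., and
$$|u^+(x,t)-u^+(y,s)|\leq M\big(|x-y|+|t-s|^{1/2}\big).$$
\item (Non-degeneracy). $u_n\geq N$ a.e.~in $\{(x',t)\in D_\rho,\ |x_n-\gamma(x',t)|<\delta\}$.
\item (Regularity of the free boundary). For a.e.~$t$, the zero set of $u(\cdot,t)$ is the graph of $\gamma(\cdot,t)$. In $D_\rho$, we have $|\gamma|\leq1-\delta$ and
\begin{align*}
|\gamma(x',t)-\gamma(x',s)|&\leq K|t-s|^{1/2},\\
|\nabla'\gamma(x',t)-\nabla'\gamma(y',s)|&\leq K\big(|x'-y'|+|t-s|^{1/2}\big)^\alpha.
\end{align*}
\end{enumerate}
\end{thm}

For $n=1$, condition $(H_3)$ only says that there is a single interface. This is what the assumption on the initial datum provides in \cite{KS}, so we recover the estimates proved there. For $n\geq 2$, the theorem involves no flatness or other smallness condition. In Section~\ref{sec:optimal}, we show that the exponent $1/2$ is sharp, and that ``Lipschitz'' cannot be replaced by ``H\"older'' in $(H_3)$.

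Our second result has hypotheses on the data alone. It shows that the flow itself can produce $(H_3)$.

\begin{thm}\label{thm:slab}
Let $f:[-1,0]\to[-\Lambda,-\lambda]$ be measurable, and let $g:[-1,0]\to[\lambda,\Lambda]$ be nondecreasing. Let $v_0:\R^{n-1}\times(-1,1)\to[0,g(-1)]$ be measurable, periodic in $x'$, and nondecreasing in $x_n$. Then \eqref{eq:main} has a unique bounded periodic solution, in the sense of \eqref{eq:veryweak}, with
$$u(x',-1,t)=f(t),\qquad u(x',1,t)=g(t),\qquad u^+(\cdot,-1)=v_0.$$
At each time $t\in(-1,0)$, it satisfies $(H_3)$ with $\ell=e^{4/(1+t)}$. The conclusions of Theorem~\ref{thm:main} hold with constants depending only on $n,\lambda,\Lambda$, and $\rho$.
\end{thm}

Thus the initial interface may be the graph of any measurable periodic function with values in $[-1,1]$. We do not know if there is a local version of Theorem~\ref{thm:slab}, that is, whether $(H_3)$ can be replaced by $u_n\geq0$ in Theorem~\ref{thm:main}.

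\subsection{Ideas and methodology}
In \cite{KS}, the gradient bounds come first and the regularity of the interface follows. We go in the opposite direction, and treat the two directions of motion separately.

The unsaturated region cannot expand quickly, because $u^+$ would be exponentially small at the front, while the flux that it must supply is only polynomially small (Theorem~\ref{thm:expand}). This one-sided bound suffices to show that $u^+$ is almost monotone in a cone of directions (Theorem~\ref{thm:mono}), by the box argument of Bass and Burdzy \cite{BB}; see also De Silva and Savin \cite{DS}.

The key step is to rule out a fast retreat. We integrate $u_n+Au$ in time, in the spirit of the Baiocchi transform. By almost monotonicity, the result is superharmonic in the saturated region, so the boundary Harnack principle bounds it from below by a multiple of $u^-$ (Lemma~\ref{lem:key}). Roughly speaking, this improves a $C^{1/2}$ constant $K$ to $C\sqrt K$, for any value of $\ell$.

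As in \cite{AC}, regularity in space then follows from H\"older continuity of the quotients $u_i/u_n$. We prove a Harnack inequality for them across the interface (Lemma~\ref{lem:harnack}). There, adding a large multiple of $u$ removes the influence of the saturated region, where nothing is known about continuity in time. Theorem~\ref{thm:slab} comes from applying the two-point maximum principle of Andrews and Clutterbuck \cite{AnC} to all level sets of $u$ at once.

\medskip
Section~2 collects the tools. Sections~3--5 prove the estimate in time, and Section~6 completes the proof of Theorem~\ref{thm:main}. Section~7 contains the proof of Theorem~\ref{thm:slab} and the examples.

\section{Some useful tools}

\subsection{Notation}
We write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, $Q_r=Q_r(0,0)$, and
$$
d(x,t):=x_n-\gamma(x',t),\qquad \Gamma:=\{d=0\},\qquad \chi:=\mathbf 1_{\{d>0\}},\qquad \kappa:=\frac1{10\ell}.
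$$
The letters $c,C$ denote positive universal constants, and $a\sim b$ means $ca\leq b\leq Ca$. Suprema and oscillations are essential ones.

A point $(x,t)$ lies \emph{over} $D_\rho$ if $(x',t)\in D_\rho$. The estimates in Sections 2--6 are asserted for points over $D_\rho$, for every $\rho<1$. When proving one of them, we use the earlier ones with a larger $\rho$. The radius $r_0$ is small and universal, and is decreased finitely many times.

We will use the following standard fact twice \cite[Lemma 6.1]{G}. If $K(\cdot)\geq0$ is bounded and
\begin{equation}\label{eq:iter}
K(\rho)\leq\tfrac12K(\rho')+C(\rho'-\rho)^{-q}\quad\text{for all }\rho<\rho'\leq\bar\rho,
\end{equation}
then $K(\rho)\leq C'(\bar\rho-\rho)^{-q}$, where $C'$ depends only on $C$ and $q$.

\subsection{Comparison}
The next lemma is a local form of a result of Otto \cite{O}. We recall the argument.

\begin{lem}[Kato inequality]\label{lem:kato}
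Let $v,\tilde v$ and their spatial gradients be locally square integrable. If $\partial_tv^+\leq\Delta v$ and $\partial_t\tilde v^+\geq\Delta\tilde v$, then
$\partial_t(v^+-\tilde v^+)^+\leq\Delta(v-\tilde v)^+$ in distributions.
\end{lem}

\begin{proof}
Let $H(q)=\min\{q^+/\vep,1\}$, and set
$$b(r,k)=\int_k^rH(q-k)\mathbf 1_{\{q>0\}}\,dq,\qquad \tilde b(r,k)=\int_r^kH(k-q)\mathbf 1_{\{q>0\}}\,dq.$$
Since $H$ is nondecreasing, $b(r,k)-b(r',k)\leq H(r-k)(r^+-(r')^+)$. Take $k=k(x)\in H^1_{\rm loc}$ and a test function $\varphi\geq0$. Average the inequality for $v$ over $(t-\tau,t)$, test with $H(v-k)\varphi$, and let $\tau\to0$. This gives
$$
\iint b(v,k)\varphi_t\geq\iint\nabla v\cdot\nabla\big(H(v-k)\varphi\big).
$$
In the same way, $\iint\tilde b(\tilde v,k)\varphi_s\geq-\iint\nabla\tilde v\cdot\nabla(H(k-\tilde v)\varphi)$, where $s$ is the time variable of $\tilde v$. Now take $\varphi=\varphi(x,t,s)$, with $k=\tilde v(\cdot,s)$ in the first inequality and $k=v(\cdot,t)$ in the second. Integrate in the remaining variable, add, and drop the nonnegative term containing $H'$. As $\vep\to0$, we obtain
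$$
\iiint(v^+-\tilde v^+)^+(\varphi_t+\varphi_s)\geq\iiint\nabla(v-\tilde v)^+\cdot\nabla\varphi.
$$
It remains to let $\varphi$ concentrate on $\{s=t\}$.
\end{proof}

For $\xi\in\R^n$ and $a\in\R$, the function $e^{a\sigma}u(x+\sigma\xi,t)$ also solves \eqref{eq:main}. We apply the lemma to it and $u$, divide by $\sigma$, and let $\sigma\downarrow0$, to get
\begin{equation}\label{eq:lin}
\partial_t(\chi Z)\leq\Delta Z\qquad\text{for } Z=(\xi\cdot\nabla u+au)^+.
\end{equation}

\begin{lem}[Separation]\label{lem:sep}
There is a universal $\delta_0>0$ such that $u\leq-\lambda/2$ for $x_n\leq-1+4\delta_0$, and $u\geq\lambda/2$ for $x_n\geq1-4\delta_0$. In particular, $|\gamma|\leq1-4\delta_0$.
\end{lem}

\begin{proof}
Let $\zeta(x',t)\in[0,1]$ be smooth, equal to $0$ on $D_\rho$, and equal to $1$ near $|x'|=1$ and near $t=-1$. Set
$$\psi=-\lambda+4\Lambda\big(1-e^{-k(1+x_n+\zeta)}\big).$$
For a large universal $k$, we have $\Delta\psi+|\psi_t|\leq-c$, so $\psi$ is a supersolution. The function $(u-\psi)^+$ has zero trace on the boundary of $B_1'\times(-1,1)$, and it vanishes near $t=-1$. Let $\phi\in H^1_0$ solve $-\Delta\phi=1$ in this cylinder. By Lemma~\ref{lem:kato},
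$$\frac{d}{dt}\int(u^+-\psi^+)^+\phi\leq-\int(u-\psi)^+.$$
Hence $u\leq\psi$, and $\psi\leq-\lambda+C(1+x_n)$ over $D_\rho$. The subsolution $-\psi(x',-x_n,t)$ gives the other bound.
\end{proof}

We always take $r_0$ much smaller than $\delta_0$.

\begin{rem}\label{rem:local}
The rest of the proof of Theorem~\ref{thm:main} uses only that $u$ is a local weak solution, and that $(H_1)$, $(H_3)$, and the conclusion of Lemma~\ref{lem:sep} hold over $D_{\bar\rho}$, for some $\bar\rho<1$ depending on $\rho$.
\end{rem}

\subsection{The saturated region}
For a test function $\eta(x)$, the function $t\mapsto\int u^+\eta$ is Lipschitz, and its derivative $\int u\Delta\eta$ vanishes a.e.~on its zero set. Using countably many $\eta$, we see that for a.e.~$t$, the function $u(\cdot,t)$ is in $H^1_{\rm loc}$ and is harmonic in $\{d(\cdot,t)<0\}$. We call these times \emph{good}.

At a good time, $u^-(\cdot,t)$ has zero trace on the Lipschitz graph, so it is continuous and subharmonic. We define
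$$\mu_t:=\Delta u^-(\cdot,t)\geq0,\qquad m_t(x,r):=\sup_{B_r(x)}u^-(\cdot,t).$$
Testing with a cut-off function gives $\mu_t(B_{3r/4}(x))\leq Cr^{n-2}m_t(x,r)$. The equation now reads $\partial_tu^+-\Delta u^+=-\mu_t$. Thus $u^+$ is subcaloric, and
\begin{equation}\label{eq:mass}
\frac d{dt}\int u^+\phi=\int u^+(\phi_t+\Delta\phi)-\int\phi\,d\mu_t
\end{equation}
for smooth $\phi$ with compact support in $x$.

Suppose that $0\leq\phi\leq1$ solves $\phi_t+\Delta\phi=0$ in $B_{3r/4}(x)\times(s,t)$ with zero lateral values. Its extension by zero satisfies $\phi_t+\Delta\phi\geq0$. Mollifying and using \eqref{eq:mass}, we find that
\begin{equation}\label{eq:mass2}
(u^+\phi)(\cdot,t)\equiv0\quad\Longrightarrow\quad\int(u^+\phi)(\cdot,s)\leq C(t-s)r^{n-2}\sup_{B_r(x)\times(s,t)}u^-.
\end{equation}

\begin{lem}[Harmonic estimates]\label{lem:ell}
There are a universal $\beta\in(0,1)$ and a universal integer $p\geq2$ with the following property. Let $t$ be good, $(x_0,t)\in\Gamma$, and $0<r\leq R\leq r_0$. Write
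$$m(r)=m_t(x_0,r),\qquad E_R=B_R(x_0)\cap\{d<0\},\qquad B^*_R=B_{\kappa R}(x_0-\tfrac R2e_n),$$
and note that $d\leq-R/3$ in $B_R^*$. Then, at time $t$:
\begin{enumerate}[$(a)$]
\item $c(r/R)^p\leq m(r)/m(R)\leq C(r/R)^\beta$, and $u^-\geq c\,m(R)$ in $E_R\cap\{d\leq-R/4\}$. Also, $u^-\geq c|d|^p$ wherever $d<0$, so $m(r)\geq cr^p$.
\item $\mu_t(B_r(x_0))\geq cr^{n-2}m(r)$.
\item $u_n\sim|\nabla u|\sim|u|/|d|$ in $\{-r_0\leq d<0\}$.
\item If $H\geq0$ is superharmonic in $E_R$ and $r\leq R/2$, then
$$H(x_0-re_n)\geq c\,\frac{m(r)}{m(R)}\inf_{B_R^*}H.$$
\item If $0\leq H\leq1$ is subharmonic in $B_R(x_0)$ and vanishes in $\{d>0\}$, then $H\leq Cu^-/m(R)$ in $B_{cR}(x_0)$.
\end{enumerate}
\end{lem}

These are classical properties of a positive harmonic function that vanishes on a Lipschitz graph; see \cite[Chapter 11]{CS} and \cite{C}. Part $(a)$ combines the Carleson estimate, boundary H\"older continuity, and Harnack chains. For its last assertion, the chain ends in the bottom layer of Lemma~\ref{lem:sep}. Part $(b)$ is the comparison of harmonic measure with the Green function, and $(c)$ is the monotonicity of such functions near the graph. Parts $(d)$ and $(e)$ follow from the boundary Harnack principle, applied to the equilibrium potential of $B_R^*$ in $E_R$ and to the harmonic measure of $\partial B_R(x_0)$ in $E_R$, respectively.

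The next lemma is our substitute for continuity of $u^-$ in time.

\begin{lem}[Comparison of two times]\label{lem:two}
Let $s,t$ be good times, in either order. Let $0<h\leq r_0$, $0\leq\sigma\leq r_0$, and $|x_n|\leq1-\delta_0$. If $\gamma(\cdot,t)\geq\gamma(\cdot,s)-\sigma$ in $B'_h(x')$, then
$$u^-(x,s)\leq Ch^{-p}\,u^-(x-\sigma e_n,t).$$
\end{lem}

\begin{proof}
Let $H=u^-(\cdot-\sigma e_n,t)$. In the part of $\{d(\cdot,s)<0\}$ above $B'_h(x')$, this function is harmonic and at least $c|d(\cdot,s)|^p$. This settles the case $d(x,s)<-h/2$, and the case $d(x,s)\geq0$ is trivial. Otherwise, apply Lemma~\ref{lem:ell}$(d)$ at time $s$, with $x_0=(x',\gamma(x',s))$, $R=h$, and $r=|d(x,s)|$.
\end{proof}

\section{Expansion of the unsaturated region}

In this section, we bound the speed at which the graph can move down.

\begin{thm}\label{thm:expand}
There are universal constants $K_0,p_1\geq1$ such that:
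\begin{enumerate}[$(i)$]
\item $\gamma(x',s)-\gamma(x',t)\leq K_0\sqrt{t-s}$ for $s<t$;
\item $\sup_{Q_r(y,t)}u^+\leq Cm_t(y,r)$ if $t$ is good, $(y,t)\in\Gamma$, and $r\leq r_0$;
\item $u\geq c\,d^{p_1}$ in $\{d>0\}$.
\end{enumerate}
\end{thm}

We first control the positive phase by the negative one.

\begin{lem}\label{lem:decay}
Let $(y,t)\in\Gamma$ and $S^\pm(r)=\sup_{Q_r(y,t)}u^\pm$. There is a universal $\theta\in(0,1/4)$ such that
$$S^+(\theta r)\leq\theta^{p+1}S^+(r)+CS^-(r)\quad\text{for }r\leq r_0.$$
\end{lem}

\begin{proof}
Rescale so that $(y,t)=(0,0)$ and $r=1$. By $(H_3)$, $u^+(\cdot,0)=0$ in $B_\kappa(-e_n/2)$. Apply \eqref{eq:mass2} with $s=-2\theta^2$, taking for $\phi(\cdot,0)$ a fixed bump function supported in this ball. Since $\phi(\cdot,s)\geq c(\theta)$ in $B_{1/2}$, we get $\int_{B_{1/2}}u^+(\cdot,s)\leq C(\theta)S^-(1)$. As $u^+$ is subcaloric, the maximum principle in $B_{1/2}\times(s,0]$ gives
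$$S^+(\theta)\leq C\theta^{-n}\int_{B_{1/2}}u^+(\cdot,s)+Ce^{-c/\theta^2}S^+(1).$$
We conclude by choosing $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Fix $\bar\rho<1$, on which the constants may depend, and $\vep>0$, on which they do not. For $\rho\leq\bar\rho$, let $K(\rho)<\infty$ be the least number $\geq1$ such that
$$\gamma(x',s)-\gamma(x',t)\leq K(\rho)\max\{\vep,\sqrt{t-s}\}\quad\text{in }D_\rho,\text{ for }s<t.$$
Given $\rho<\rho'\leq\bar\rho$, set
$$K=K(\rho'),\qquad h=r_0(\rho'-\rho)/100,\qquad\Theta=K/h.$$
We will show that $K(\rho)\leq K/2$ if $K\geq C_*h^{-2}$, with $C_*$ large. Then \eqref{eq:iter} holds, and $(i)$ follows as $\vep\to0$.\medskip

\noindent\textbf{Step 1.} \textit{Growth of $u^+$.}
Let $(y,t)\in\Gamma$ lie over $D_{\rho+h}$, with $t$ good, and let $\vep\leq r\leq r_0$. If $Kr\leq h$, then Lemma~\ref{lem:two} with $\sigma=Kr$ and Lemma~\ref{lem:ell}$(a)$ give
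$$S^-(r)\leq Ch^{-p}m_t(y,2Kr)\leq C\Theta^pm_t(y,r).$$
The final bound also holds if $Kr>h$, since then $m_t(y,r)\geq c\Theta^{-p}$. Let $j$ be the largest integer with $\theta^{-j}r\leq r_0$. Iterating Lemma~\ref{lem:decay}, and using Lemma~\ref{lem:ell}$(a)$ again, we get
\begin{equation}\label{eq:Splus}
S^+(r)\leq\theta^{(p+1)j}\Lambda+C\sum_{i=0}^{j-1}\theta^{(p+1)i}S^-(\theta^{-i-1}r)\leq C\Theta^pm_t(y,r).
\end{equation}
It follows that, for all $x$,
\begin{equation}\label{eq:growth}
u^+(x,t')\leq C\Theta^p\Big(1+\frac{|x-y|}r\Big)^pm_t(y,r)\quad\text{if }|t'-t|\leq r^2.
\end{equation}
Indeed, for $|x-y|\geq r_0$ this holds because $m_t(y,r)\geq cr^p$. In $B_{r_0}(y)$ and for $t'\leq t$, it is \eqref{eq:Splus} at the scales between $r$ and $r_0$. For $t'>t$, we compare $u^+$ in $B_{r_0}(y)$ with a multiple of the supercaloric function $\big(r^2+|x-y|^2+2(n+p)(t'-t)\big)^{p/2}$.\medskip

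\noindent\textbf{Step 2.} \textit{A fast front carries little mass.}
Assume that $K\geq C_*h^{-2}$, and that for some $s<t$ we have, in $D_\rho$,
$$\gamma(x',s)-\gamma(x',t)>Kr/2,\qquad r:=\max\{\vep,\sqrt{t-s}\}.$$
Then $Kr\leq4$, and $b:=\kappa hKr$ satisfies $6r\leq b\leq h$. Let $z=(x',\gamma(x',s)-Kr/4)$, so that $u^+(z,t)>0$. We extend $u^+$ by zero below $x_n=-1$, and consider the columns
$$U(a)=\{y:\ |y'-x'|<a,\ y_n<z_n+a\}.$$
By $(H_3)$, $u^+(\cdot,s)=0$ in $U(b)$. By the definition of $K$, $u^+$ vanishes in $U(b)\cap\{y_n<z_n-Kr\}$ during $[s,t]$.

Let $S=\sup_{U(b)\times[s,t]}u^+$. Since $u^+$ is subcaloric and $t-s\leq r^2$,
\begin{equation}\label{eq:gauss}
u^+\leq CSe^{-cb^2/r^2}\leq CSe^{-cK}\quad\text{in }U(2r)\times[s,t].
\end{equation}
On the other hand, let $t'\in[s,t]$ be good, and let $(y,t')\in\Gamma$ with $y\in U(2r)$. By \eqref{eq:growth}, centered at $(y,t')$, we have $S\leq C\Theta^pK^pm_{t'}(y,r)$. Hence, by Lemma~\ref{lem:ell}$(a)$ and $(b)$,
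\begin{equation}\label{eq:flux}
\mu_{t'}(B_\sigma(y))\geq c\,\Theta^{-2p}S\,\sigma^{n-2}(\sigma/r)^p\quad\text{for }\sigma\leq r.
\end{equation}

\noindent\textbf{Step 3.} \textit{A De Giorgi iteration.}
Rescale so that $r=1$ and $S=1$. Let $a_k=1+2^{-k}$, $\sigma_k=2^{-k-3}$, and $Y_k=\sup_{U(a_k)\times[s,t]}u^+$. Let $T_k$ be the measure of the set of times in $[s,t]$ at which $u^+\not\equiv0$ in $U(a_k-2\sigma_k)$. At each such time, the free boundary meets this column.

We use \eqref{eq:mass} with a cut-off function $\eta(x)\geq0$ that is supported in $U(a_k)$ and equals $1$ in $U(a_k-\sigma_k)$. No cut-off is needed at the bottom, where $u^+$ and $\mu_{t'}$ vanish. By \eqref{eq:flux},
$$c\,\Theta^{-2p}\sigma_k^{n-2+p}\,T_k\leq\int_s^t\!\!\int\eta\,d\mu_{t'}\,dt'\leq\int_s^t\!\!\int u^+\Delta\eta\leq C\sigma_k^{-2}KY_k.$$
If we replace $u^+$ by zero before time $s$, it remains subcaloric in $U(b)$. The mean value inequality then gives
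$$Y_{k+1}\leq C\sigma_k^{-n-2}\int_s^t\!\!\int_{U(a_k-2\sigma_k)}u^+\leq C\sigma_k^{-n-2}KT_kY_k.$$
Since $\Theta\leq K^2$, we obtain $Y_{k+1}\leq C^{k+1}K^{4p+2}Y_k^2$. By \eqref{eq:gauss}, $Y_0\leq Ce^{-cK}$. If $C_*$ is large, it follows that $Y_k\to0$. This contradicts $u^+(z,t)>0$, and proves $(i)$.\medskip

\noindent\textbf{Step 4.} \textit{Proof of $(ii)$ and $(iii)$.}
Now that $K$ is bounded independently of $\vep$, part $(ii)$ is \eqref{eq:Splus}. For $(iii)$, let $d(x,t)>0$ and $x_n\leq1-4\delta_0$, and set $a=\kappa K_0^{-1}\min\{d(x,t),r_0\}$. By $(i)$, $Q_a(x,t)\subset\{d>0\}$, so the Harnack inequality gives
$$u(x,t)\geq c\,u\big(x+\tfrac a2e_n,\ t-(a/4K_0)^2\big).$$
By $(i)$ again, $d\geq d(x,t)+a/4$ at the new point. After at most $C(1+|\log d(x,t)|)$ such steps, which take total time at most $r_0$, we reach the top layer of Lemma~\ref{lem:sep}, where $u\geq\lambda/2$.
\end{proof}

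\section{Almost monotonicity}

Let $\Sigma=\{\xi\in\R^n:\xi_n\geq\ell|\xi'|\}$. By $(H_3)$, translations by vectors in $\Sigma$ preserve the unsaturated region. We show that they almost increase $u^+$.

\begin{thm}\label{thm:mono}
There is a universal $A>0$ such that, for points in $\{x_n<1-2\delta_0\}$,
$$u^+(x,t)\leq e^{A|\xi|}u^+(x+\xi,t)\quad\text{for }\xi\in\Sigma.$$
\end{thm}

\begin{proof}
For a unit vector $e\in\Sigma$ and a small $\sigma>0$, let
$$\zeta(x,t)=\sigma^{-1}\big(u^+(x,t)-u^+(x+\sigma e,t)\big)^+.$$
It suffices to prove that $\zeta\leq Au^+$, with $A$ independent of $\sigma$. Where $\zeta>0$, both $x$ and $x+\sigma e$ are in the unsaturated region. Hence, for every $a\geq0$, the continuous function $(\zeta-au^+)^+$ is caloric where it is positive, and so it is subcaloric. In particular, $\zeta\leq C$, by the mean value inequality and the Caccioppoli inequality for $u^+$.

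We work in $\{x_n<1-2\delta_0\}$. Let $\rho_j=\rho+r_0/j$, and suppose that
$$\zeta\leq A_ju^+\quad\text{in }\{d\geq2^{-j}\},\text{ over }D_{\rho_j}.$$
By Theorem~\ref{thm:expand}$(iii)$, this holds for a large universal $j=j_0$ and a universal $A_{j_0}$. Over $D_{\rho_j}$, the function $Z=(\zeta-A_ju^+)^+$ vanishes outside $\{0<d<2^{-j}\}$. This set fills at most a fraction $C2^{-j}/R$ of any cylinder of radius $R$. For $R$ a large multiple of $2^{-j}$, the mean value inequality therefore gives $Z(x,t)\leq\frac12\sup_{Q_R(x,t)}Z$. Iterating, we get $Z\leq C\exp(-c2^j/j^2)$ over $D_{\rho_{j+1}}$. By Theorem~\ref{thm:expand}$(iii)$, we may take
$$A_{j+1}=A_j+C2^{jp_1}\exp(-c2^j/j^2).$$
This sequence is universally bounded, and $\zeta=0$ in $\{d\leq0\}$.
\end{proof}

Set $w:=u_n+Au$. By Theorem~\ref{thm:mono} and Lemma~\ref{lem:ell}$(c)$, after decreasing $r_0$, we have a.e.
\begin{equation}\label{eq:w}
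w\geq0\ \text{ in }\{|d|<3\ell r_0\},\qquad w\geq c\,u^-/|d|\ \text{ in }\{-3\ell r_0<d<0\}.
\end{equation}

\section{Regularity of the free boundary in time}

We can now bound the speed in the other direction.

\begin{thm}\label{thm:time}
There is a universal $K\geq1$ such that $|\gamma(x',t)-\gamma(x',s)|\leq K|t-s|^{1/2}$.
\end{thm}

The proof rests on a converse to Theorem~\ref{thm:expand}$(ii)$. What matters is that $R$ enters only to the first power, whatever the exponents in Lemma~\ref{lem:ell} are.

\begin{lem}[Lower bound for the positive phase]\label{lem:key}
Let $t$ be good, $(x_0,t)\in\Gamma$, and $0<\sqrt T\leq r\leq R\leq h\leq r_0$. Assume that
$$|\gamma(\cdot,s)-\gamma(\cdot,t)|\leq R/12\quad\text{in }B'_{2h}(x_0'),\text{ for all }s\in[t-T,t].$$
Then
$$u(x_0+re_n,t)\geq c\,h^p\,\frac T{rR}\,m_t(x_0,r).$$
\end{lem}

\begin{proof}
Let $\varrho=\kappa r/(8K_0^2)$. Decreasing $T$ by a universal factor, we may assume that $T\leq\varrho^2$. Define
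$$V(x)=\int_{t-T}^tu(x,s)\,ds,\qquad P=V_n+AV=\int_{t-T}^tw(\cdot,s)\,ds,\qquad S=\sup_{Q_{8K_0\varrho}(x_0,t)}u^+.$$
By the equation, $\Delta V=u^+(\cdot,t)-u^+(\cdot,t-T)$. In particular, $V\in C^1$.\medskip

\noindent\textbf{Step 1.} \textit{Lower bound for $P$.}
We use the notation of Lemma~\ref{lem:ell} at time $t$. By \eqref{eq:w}, $P\geq0$ in $B_R(x_0)$. In $E_R$ we have $u^+(\cdot,t)=0$, so Theorem~\ref{thm:mono} gives
$$\Delta P=-(\partial_n+A)u^+(\cdot,t-T)\leq0\quad\text{in }E_R.$$
Let $y\in B_R^*$, and let $s\in(t-T,t)$ be good. Then $-R\leq d(y,s)\leq-R/4$. By \eqref{eq:w}, Lemma~\ref{lem:two}, and Lemma~\ref{lem:ell}$(a)$,
$$R\,w(y,s)\geq c\,u^-(y,s)\geq ch^pu^-\big(y+\tfrac R{12}e_n,t\big)\geq ch^pm(R).$$
Thus $P\geq ch^pTm(R)/R$ in $B_R^*$. By Lemma~\ref{lem:ell}$(d)$ and $(a)$,
\begin{equation}\label{eq:P1}
P(x_0-\varrho e_n)\geq ch^p\,\frac TR\,m(r).
\end{equation}

\noindent\textbf{Step 2.} \textit{Upper bound for $P$.}
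In $B_{8K_0\varrho}(x_0)$, we have $V\leq\varrho^2S$ and $|\Delta V|\leq S$. By Theorem~\ref{thm:expand}$(i)$, the point $x_0+2K_0\varrho e_n$ is unsaturated throughout $[t-T,t]$, so $V\geq0$ there. The Harnack inequality for $\varrho^2S-V$ gives $|V|\leq C\varrho^2S$ in $B_{4K_0\varrho}(x_0)$. By the interior gradient estimate,
\begin{equation}\label{eq:P2}
P(x_0-\varrho e_n)\leq CrS.
\end{equation}

\noindent\textbf{Step 3.} \textit{Conclusion.}
Let $(x,s)\in Q_{8K_0\varrho}(x_0,t)$. The ball $B_{\kappa r}(x_0+re_n)$ is contained in $x+\Sigma$, so $u(\cdot,s)\geq c\,u^+(x,s)$ in it, by Theorem~\ref{thm:mono}. By Theorem~\ref{thm:expand}$(i)$, this ball is unsaturated throughout $[s,t]$. Comparison with the decaying first Dirichlet mode of the ball gives $u(x_0+re_n,t)\geq c\,u^+(x,s)$. Hence $S\leq Cu(x_0+re_n,t)$, and the lemma follows from \eqref{eq:P1} and \eqref{eq:P2}.
\end{proof}

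\begin{proof}[Proof of Theorem~\ref{thm:time}]
We follow the scheme of Theorem~\ref{thm:expand}. Now $K(\rho)$ is the least number $\geq1$ such that
$$|\gamma(x',t)-\gamma(x',s)|\leq K(\rho)\max\{\vep,|t-s|^{1/2}\}\quad\text{in }D_\rho.$$
Let $K=K(\rho')$ and $h=r_0(\rho'-\rho)/100$. By \eqref{eq:iter}, it suffices to show that $K(\rho)\leq K/2$ if $K\geq C_*h^{-C_*}$, with $C_*$ large.

Suppose this fails. In view of Theorem~\ref{thm:expand}$(i)$, there are then $(x',s),(x',t)\in D_\rho$ with $s<t$ and
$$\gamma(x',t)-\gamma(x',s)>2r,\qquad\text{where }r=K\tau/4,\quad\tau=\max\{\vep,\sqrt{t-s}\}.$$
Note that $r\leq1$. Since $\{u^+>0\}$ is open, $\gamma$ is upper semicontinuous. We may therefore increase $s$ slightly and assume that it is good.

Let $x_0=(x',\gamma(x',s))$, $z=x_0+\frac32re_n$, and $b=\kappa hr\geq\tau$. The ball $B_b(z)$ is saturated at time $t$. It is also contained in $x_0+re_n+\Sigma$, so $u(\cdot,s)\geq c\,u(x_0+re_n,s)$ in it. We apply \eqref{eq:mass2}, taking for $\phi(\cdot,t)$ the first Dirichlet eigenfunction of $B_{3b/4}(z)$. This gives
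\begin{equation}\label{eq:swept}
u(x_0+re_n,s)\leq C\frac{\tau^2}{b^2}\sup_{B_b(z)\times(s,t)}u^-\leq\frac C{h^2K^2}\sup_{B_b(z)\times(s,t)}u^-.
\end{equation}

First we bound $u^-$ by $\Lambda$ in \eqref{eq:swept}. By Theorem~\ref{thm:expand}$(iii)$, $r^{p_1}\leq Ch^{-2}K^{-2}\leq K^{-1}$. Set
$$J=K^{1/(2p_1)},\qquad R=Jr,\qquad\sqrt T=\frac R{12K}=\frac{J\tau}{48}.$$
If $C_*$ is large, then $\vep\leq\sqrt T\leq r$ and $4r\leq R\leq1/J\leq h$. By the definition of $K$, Lemma~\ref{lem:key} applies at $(x_0,s)$, and gives
$$u(x_0+re_n,s)\geq c\,h^pJK^{-2}\,m_s(x_0,r).$$
On the other hand, Lemma~\ref{lem:two} with $\sigma=K\tau=4r$ bounds the supremum in \eqref{eq:swept} by $Ch^{-p}m_s(x_0,3r)\leq Ch^{-p}m_s(x_0,r)$. Therefore $J\leq Ch^{-2p-2}$, which is false if $C_*$ is large.
\end{proof}

As a consequence, the two phases are balanced at every scale.

\begin{cor}\label{cor:balance}
Let $s,t$ be good times.
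\begin{enumerate}[$(a)$]
\item If $(x,s),(y,t)\in\Gamma$ and $|x-y|+|t-s|^{1/2}\leq r\leq r_0$, then $m_s(x,r)\sim m_t(y,r)$.
\item If $0<|d(x,t)|\leq r_0$ and $\hat x=(x',\gamma(x',t))$, then $|u(x,t)|\sim m_t(\hat x,|d(x,t)|)$.
\item At the same points, $u_n\sim|\nabla u|\sim|u|/|d|$.
\end{enumerate}
\end{cor}

\begin{proof}
Part $(a)$ follows from Lemma~\ref{lem:ell}$(a)$ and Lemma~\ref{lem:two}, with $\sigma=Kr$ and a fixed universal $h$. For $d<0$, parts $(b)$ and $(c)$ are in Lemma~\ref{lem:ell}. So let $r=d(x,t)>0$ and $m=m_t(\hat x,r)$.

Theorem~\ref{thm:expand}$(ii)$ and interior estimates in $Q_{cr}(x,t)$ give $u+r|\nabla u|\leq Cm$ at $(x,t)$. Lemma~\ref{lem:key}, with $R=r$, $T=(r/12K)^2$, and a fixed universal $h$, gives $u(x,t)\geq cm$. This proves $(b)$.

It remains to bound $u_n$ from below. Let $\vartheta>0$ be small and $I=[t-(\vartheta r/2K)^2,t]$. During $I$, a $c\vartheta r$-neighborhood of the segment from $\hat x+\vartheta re_n$ to $x$ is unsaturated. Take a good time $s$ in the middle third of $I$. By $(a)$, $(b)$, and Lemma~\ref{lem:ell}$(a)$,
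$$u(\hat x+\vartheta re_n,s)\leq C\vartheta^\beta m,\qquad u(x,s)\geq cm.$$
For a small universal $\vartheta$, it follows that $w(\cdot,s)\geq u_n(\cdot,s)\geq cm/r$ at some point of the segment. As $w$ is nonnegative and caloric near the segment, the Harnack inequality gives $w(x,t)\geq cm/r$. Since $Au(x,t)\leq Cm$, we get $u_n(x,t)\geq cm/r$ if $r_0$ is small.
\end{proof}

By continuity, part $(c)$ holds at all times in the unsaturated region.

\section{Regularity of the free boundary in space}

\begin{thm}\label{thm:space}
Each $\gamma(\cdot,t)$ is differentiable, and for a universal $\alpha\in(0,1)$,
$$|\nabla'\gamma(x',t)-\nabla'\gamma(y',s)|\leq C\big(|x'-y'|+|t-s|^{1/2}\big)^\alpha.$$
\end{thm}

Given $(x_0,t_0)\in\Gamma$ and $r\leq cr_0$, consider $u(x_0+rx,t_0+r^2t)$, divided by the supremum of its absolute value in $Q_2$. We call this a \emph{normalized solution}, and keep the notation $u,\gamma,d$. It satisfies \eqref{eq:lin}, and its free boundary passes through the origin and has the same constants $\ell$ and $K$. By Corollary~\ref{cor:balance} and Lemma~\ref{lem:ell}$(a)$, there is a universal $C_0\geq2$ such that, a.e.~in $Q_2$,
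\begin{equation}\label{eq:norm}
c|d|^p\leq|u|\leq1,\qquad C_0^{-1}|d|\,u_n\leq|u|\leq C_0|d|\,u_n.
\end{equation}
Integrating in $x_n$, we also get $\int_{B_1}u_n\,dx\leq C$ for a.e.~$t$. The next two lemmas concern normalized solutions.

\begin{lem}[Subsolutions with thin support]\label{lem:thin}
Let $0<\sigma\leq a<R\leq1$. Let $Z\geq0$ be integrable in $Q_R$, with $\partial_t(\chi Z)\leq\Delta Z$ and $Z=0$ in $\{|d|>\sigma\}$. Then
$$\iint_{Q_{R-a}}Z\leq C\,\frac\sigma a\iint_{Q_R}Z.$$
\end{lem}

\begin{proof}
Let $\gamma_\sigma$ be a mollification of $\gamma$ at parabolic scale $\sigma$, using only past times. Then $|\gamma_\sigma-\gamma|\leq C\sigma$, $|\nabla'\gamma_\sigma|\leq\ell$, and $|D^2\gamma_\sigma|+|\partial_t\gamma_\sigma|\leq C/\sigma$. The function $y=(x_n-\gamma_\sigma)/\sigma$ satisfies $|y|\leq C_1$ on $\supp Z$. Let $\phi=e^{k(C_1+1)}-e^{ky}$. For a large universal $k$, we have on $\supp Z$
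$$0<\phi\leq C,\qquad|\nabla\phi|\leq C/\sigma,\qquad|\phi_t|+\Delta\phi\leq(Ck-k^2)e^{ky}\sigma^{-2}\leq-c\sigma^{-2}.$$
Let $\eta$ be a standard cut-off function that equals $1$ in $Q_{R-a}$ and vanishes near the parabolic boundary of $Q_R$. We test with $\eta\phi$. The term at the final time has a favorable sign, so
$$0\leq\iint Z\,(\chi\partial_t+\Delta)(\eta\phi)\leq-\frac c{\sigma^2}\iint Z\eta+\frac C{\sigma a}\iint_{Q_R}Z.$$
\end{proof}

\begin{lem}[Harnack inequality across the interface]\label{lem:harnack}
There is a universal $\theta\in(0,1)$ with the following property. If $W=\xi\cdot\nabla u$, with $\xi\in\R^n$, satisfies $0\leq W\leq u_n$ a.e.~in $Q_1$, then either $W\geq\theta u_n$ a.e.~in $Q_\theta$, or $W\leq(1-\theta)u_n$ a.e.~in $Q_\theta$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \textit{Away from the interface.}
Let $R_0=\kappa/(8K)$. The point $X=(e_n/2,-(8K)^{-2})$ is unsaturated. Replacing $W$ by $u_n-W$ if necessary, we may assume that $W(X)\geq u_n(X)/2\geq c$. Each point of $Q_{R_0}\cap\{d\geq\delta\}$ is joined to $X$ by a Harnack chain in $Q_1\cap\{d>0\}$ of length $C(\delta)$. The chain goes up to the height $1/2$, and then back in time. Since $u_n\leq C_0/\delta$ at such points,
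\begin{equation}\label{eq:start}
W\geq c(\delta)u_n\quad\text{in }Q_{R_0}\cap\{d\geq\delta\}.
\end{equation}

\noindent\textbf{Step 2.} \textit{Up to the interface.}
Let $\delta$ be below a small universal constant, and let $R\in[R_0/2,R_0]$ and $\nu>0$. We claim that if $W\geq\nu u_n$ in $Q_R\cap\{d\geq\delta\}$, then
\begin{equation}\label{eq:step}
W\geq(1-3C_0\delta^{1/2})\,\nu u_n\quad\text{in }Q_{R-2\delta^{1/4}}\cap\{d\geq\delta/2\}.
\end{equation}
To see this, define in $Q_R$
$$Z=\Big((1-2C_0\delta^{1/2})u_n+\delta^{-1/2}u-W/\nu\Big)^+\mathbf 1_{\{d<2\delta\}}.$$
By \eqref{eq:norm}, $\delta^{-1/2}u\leq2C_0\delta^{1/2}u_n$ in $\{d<2\delta\}$. Hence $Z\leq u_n$, and $Z=0$ in $\{d\geq\delta\}$. In $\{d\leq-C_0\delta^{1/2}\}$, we have $\delta^{-1/2}u\leq-u_n$ and $W\geq0$, so $Z=0$ there too. The inequality $\partial_t(\chi Z)\leq\Delta Z$ holds in $\{d<2\delta\}$ by \eqref{eq:lin}, and trivially in $\{d>\delta\}$. These sets are open, so it holds in $Q_R$.

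We apply Lemma~\ref{lem:thin} $k=4(n+p+2)$ times, with $\sigma=C_0\delta^{1/2}$ and $a=\delta^{1/4}/k$, and obtain
$$\iint_{Q_{R-\delta^{1/4}}}Z\leq C\delta^{k/4}\iint_{Q_1}u_n\leq C\delta^{n+p+2}.$$
Since $Z$ is subcaloric in $\{d>0\}$, the mean value inequality gives $Z\leq C\delta^p$ in $Q_{R-2\delta^{1/4}}\cap\{\delta/2\leq d\leq\delta\}$. There $u_n\geq c\delta^{p-1}$, so $Z\leq\delta^{1/2}u_n$. As $u>0$ in this set, \eqref{eq:step} follows.

Now fix a small universal $\delta$. Starting from \eqref{eq:start}, we apply \eqref{eq:step} with $2^{-j}\delta$ for $j=0,1,\dots$. The losses in the radius and in the constant are summable. Hence, for a universal $\nu>0$,
$$W\geq\nu u_n\quad\text{in }Q_{R_0/2}\cap\{d>0\}.$$

\noindent\textbf{Step 3.} \textit{Across the interface.}
Let $Z=(\nu u_n-W)^+\leq\nu u_n$. In $Q_{R_0/2}$ we have $\chi Z=0$, so by \eqref{eq:lin}, $Z(\cdot,t)$ is subharmonic for a.e.~$t$. Its integral is at most $C\nu$, so $Z\leq C\nu$ in $Q_{R_0/4}$. We apply Lemma~\ref{lem:ell}$(e)$ at the point $(0,\gamma(0,t))$, with $R=R_0/8$, and use \eqref{eq:norm}. For a small universal $\theta\leq\nu/2$, we get
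$$Z\leq C\nu u^-\leq C\nu|d|\,u_n\leq\tfrac\nu2u_n\quad\text{a.e.~in }Q_\theta.$$
Therefore $W\geq\frac\nu2u_n\geq\theta u_n$ a.e.~in $Q_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $i<n$ and $v=u_i/u_n$. By Corollary~\ref{cor:balance}$(c)$, $|v|\leq C$ near $\Gamma$. Let $(x_0,t_0)\in\Gamma$, and let $a$ and $b$ be the infimum and the supremum of $v$ in $Q_r(x_0,t_0)$. If $a<b$, we apply Lemma~\ref{lem:harnack} to $W=(u_i-au_n)/(b-a)$. In any case,
$$\osc_{Q_{\theta r}(x_0,t_0)}v\leq(1-\theta)\osc_{Q_r(x_0,t_0)}v,\qquad\text{and so}\qquad\osc_{Q_r(x_0,t_0)}v\leq Cr^\alpha.$$
Thus the restriction of $v$ to $\{d>0\}$ extends continuously to $\Gamma$, and its boundary values are $\alpha$-H\"older continuous in the parabolic distance. For small $z>0$, the level set $\{u(\cdot,t)=z\}$ is a smooth graph with $i$-th partial derivative $-v$. As $z\downarrow0$, these graphs converge to $\gamma(\cdot,t)$ in $C^1$. Hence $\partial_i\gamma=-v|_\Gamma$, and the estimate follows from $(H_3)$ and Theorem~\ref{thm:time}.
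\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part $(iii)$ follows from Lemmas~\ref{lem:sep} and \ref{lem:ell}$(a)$, and Theorems~\ref{thm:time} and \ref{thm:space}.

At each good time, $u^-$ is therefore a positive harmonic function that vanishes on a $C^{1,\alpha}$ graph with universal norm, and $m_t(x_0,r_0)\sim1$ for $(x_0,t)\in\Gamma$. The boundary Lipschitz estimate and the Hopf lemma in $C^{1,\alpha}$ domains \cite{W} give $m_t(x_0,r)\sim r$ for $r\leq r_0$. By Corollary~\ref{cor:balance},
$$|u|\sim|d|\quad\text{and}\quad u_n\sim|\nabla u|\sim1\quad\text{a.e.~in }\{|d|\leq r_0\}.$$
This proves $(ii)$. Together with interior estimates in each phase, it also gives the gradient bound in $(i)$.

Finally, in $\Omega_\rho\cap\{d>0\}$ we have $u\leq Cd$ and, by interior estimates, $|u_t|\leq C/d$. If $d(x,t)\geq2K|t-s|^{1/2}$, we integrate the second bound in time. Otherwise, we use the first at both $(x,t)$ and $(x,s)$. In both cases, $|u^+(x,t)-u^+(x,s)|\leq C|t-s|^{1/2}$.
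\end{proof}

\section{Rough initial interfaces and optimality}

\subsection{Instant regularization}
Let $\Psi=\frac{1-x_n}2f(t)+\frac{1+x_n}2g(t)$. In Theorem~\ref{thm:slab}, a solution is a bounded function, periodic in $x'$, such that
\begin{equation}\label{eq:veryweak}
\iint\big(u^+\varphi_t+(u-\Psi)\Delta\varphi\big)+\int v_0\,\varphi(\cdot,-1)=0
\end{equation}
for all smooth periodic $\varphi$ that vanish for $x_n=\pm1$ and for $t=0$. The integrals are taken over one period cell.

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
\textbf{Step 1.} \textit{Approximation.}
Choose smooth $f_j,g_j$ that satisfy the hypotheses, are constant near $t=-1$, and converge to $f,g$ in $L^2$, with $g_j(-1)=g(-1)$. Choose smooth periodic initial values that are nondecreasing in $x_n$, equal $f_j(-1)$ near $x_n=-1$ and $g_j(-1)$ near $x_n=1$, and have positive parts converging to $v_0$ in $L^2$.

Next, take $\vep_j\downarrow0$ with $\vep_j\|f_j'\|_\infty\to0$. Take smooth $F_j$ with $\vep_j\leq F_j'\leq1$, $F_j(z)=\vep_jz$ for $z\leq0$, and $F_j(z)\to z^+$ locally uniformly. Let $b$ be smooth, with $b=1$ on $(-\infty,0]$ and $b=0$ on $[\lambda,\infty)$. Let $u^j$ be the smooth solution, with these data, of the uniformly parabolic equation
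\begin{equation}\label{eq:approx}
\partial_tF_j(u^j)=\Delta u^j+\vep_jf_j'(t)\,b(u^j).
\end{equation}
The last term makes $f_j(t)$ a solution, while $g_j(t)$ is a supersolution. Hence $f_j\leq u^j\leq g_j$. By the Hopf lemma, $u^j_n>0$ on $\{x_n=\pm1\}$ for $t>-1$. By the strong maximum principle for the differentiated equation, $u^j_n>0$ in the closed slab for $t>-1$.\medskip

\noindent\textbf{Step 2.} \textit{The level sets are Lipschitz.}
We drop the index $j$. For $f(t)\leq z\leq g(t)$, define $h(x',z,t)\in[-1,1]$ by $u(x',h,t)=z$. Then \eqref{eq:approx} becomes
\begin{align*}
F'(z)h_t+\vep f'(t)b(z)h_z&=\Delta'h-2\frac{\nabla'h\cdot\nabla'h_z}{h_z}+\frac{1+|\nabla'h|^2}{h_z^2}h_{zz}\\
&=\sum_{i,l<n}\Big(\delta_{il}-\frac{h_ih_l}{1+|\nabla'h|^2}\Big)h_{il}+D^2_{x',z}h(\zeta,\zeta),
\end{align*}
where $\zeta=(1+|\nabla'h|^2)^{-1/2}\big(-\nabla'h,\ (1+|\nabla'h|^2)/h_z\big)$.

Fix $-1<t_0<t_1<0$. Let $k=2/(t_1-t_0)$, $\vartheta=\arcsin e^{-2k}$, and $r_*=(\pi/2-\vartheta)/k$. Set
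$$\phi(r)=\frac1k\log\frac{\sin(kr+\vartheta)}{\sin\vartheta}\ \text{ for }0\leq r\leq r_*,\qquad\phi(r)=2\ \text{ for }r\geq r_*.$$
Then $0\leq\phi(r)\leq e^{2k}r$, and $\phi''=-k(1+\phi'^2)$ in $(0,r_*)$. We claim that, for $t_0\leq t\leq t_1$,
$$\Phi:=h(x',z,t)-h(y',z,t)-\phi(|x'-y'|)-k(t_1-t)\leq0.$$
Otherwise, by periodicity, $\Phi$ attains a positive maximum. There $t>t_0$, $f(t)<z<g(t)$, and $0<|x'-y'|<r_*$. Let $e=(x'-y')/|x'-y'|$. At the two points $(x',z,t)$ and $(y',z,t)$, we have $\nabla'h=\phi'e$, and the values of $h_z$ agree. So the equation has the same coefficients at both points.

Let $\mathcal D=D^2_{x',z}h(x',z,t)-D^2_{x',z}h(y',z,t)$. Moving the two points together shows that $\mathcal D\leq0$. Moving them in the opposite directions $\pm e$ shows that $\mathcal D(e,e)\leq4\phi''$. Also, $\Phi_t\geq0$. Subtracting the two equations, we get
$$-k\leq-kF'(z)\leq\frac{\mathcal D(e,e)}{1+\phi'^2}\leq-4k,$$
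a contradiction. Now take $t=t_1$ and let $t_0\downarrow-1$. For every $t>-1$, we conclude that
\begin{equation}\label{eq:cone}
u^j(x,t)\leq u^j(x+\xi,t)\quad\text{if }\xi_n\geq e^{4/(1+t)}|\xi'|.
\end{equation}

\noindent\textbf{Step 3.} \textit{Passage to the limit.}
Let $G$ be the inverse of $-\Delta$ on the period cell, with zero values on $\{x_n=\pm1\}$. Let $E=F_j(u^j)-F_i(u^i)$. Testing the difference of the equations with $GE$, we find that, as $i,j\to\infty$,
$$\frac12\int(E\,GE)(\cdot,0)+\iint E\,(u^j-u^i)=o(1).$$
Since $E(u^j-u^i)\geq|(u^j)^+-(u^i)^+|^2-o(1)$, the sequence $(u^j)^+$ converges in $L^2$. Let $u$ be a weak limit of $u^j$. By the monotonicity of $z\mapsto z^+$, the limit of $(u^j)^+$ is $u^+$, so $u$ satisfies \eqref{eq:veryweak}. The same computation shows that any two solutions have the same positive part, and then they coincide by \eqref{eq:veryweak}.

Testing \eqref{eq:approx} with $u^j\eta^2$, for a cut-off function $\eta$, bounds $\nabla u^j$ in $L^2_{\rm loc}$. Thus $u$ is a local weak solution with $|u|\leq\Lambda$, and $u^+$ is continuous by \cite{DG}. The barriers in Lemma~\ref{lem:sep} are strict, so they apply to $u^j$ for large $j$, and the conclusion of that lemma holds for $u$. Finally, \eqref{eq:cone} passes to $u^+$ at every time, and gives $(H_3)$ with $\ell=e^{4/(1+t)}$. We conclude by Remark~\ref{rem:local}.
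\end{proof}

\subsection{Optimality}\label{sec:optimal}
The sharpness of the exponent $1/2$ is due to \cite{KS}. Here is an explicit example. Let $U(\cdot,\tau)$ be the heat evolution on $\R$ of $x_n^+-\frac12x_n^-$. It is self-similar, with $\frac12<U_n<1$ and $U(0,\tau)>0$, so it vanishes exactly at $x_n=-k\sqrt\tau$, for some $k>0$. Set $u=x_n$ for $t\leq t_0$. For $t>t_0$, set $u=U(x_n,t-t_0)$ where this is positive, and continue it below as an affine function of $x_n$ with matching slope. For $t_0<0$ close to $0$, this is a weak solution satisfying $(H_1)$--$(H_3)$, and $\gamma=-k\sqrt{(t-t_0)^+}$.

Next, we show that a H\"older graph is not enough in $(H_3)$ when $n\geq2$, even for stationary solutions. We use cylinders $B'_a\times(-b,b)$ with $b$ small and $a\ll b^3$; the proportions of the cylinder play no role in the proof of Theorem~\ref{thm:main}.

For $n=2$, consider the harmonic polynomial
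$$u=x_1+x_2^3-3x_1^2x_2.$$
On its zero set, $|x_1|\leq C|x|^3$, so $u_2=3(x_2^2-x_1^2)>0$ there, except at the origin. Also, $u$ is negative on the bottom and positive on the top of the cylinder. Hence each vertical segment contains exactly one zero. The resulting function $\gamma$ is continuous and semialgebraic, and therefore H\"older continuous. However, it behaves like $-x_1^{1/3}$ near the origin, and $(ii)$ and $(iii)$ both fail.

For $n=3$, the whole gradient can vanish. With $s^2=x_1^2+x_2^2$, consider the harmonic polynomial
$$u=x_1x_2+\tfrac85x_3^5-8x_3^3s^2+3x_3s^4+16x_3\operatorname{Re}(x_1+ix_2)^4.$$
On its zero set, $|x_1x_2|\leq C|x|^5$, and so
$$u_3=8x_3^4-24x_3^2s^2+19s^4-128x_1^2x_2^2\geq c|x|^4-C|x|^{10}.$$
As before, $\{u>0\}$ is the epigraph of a H\"older continuous function, and $(H_1)$ and $(H_2)$ hold. But $\nabla u(0)=0$. Adding dummy horizontal variables gives examples in all higher dimensions.

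\end{document}
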